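\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\algtext*{EndFor}\algtext*{EndIf}\algtext*{EndWhile}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{claim}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem[sibling=theorem,style=definition]{problem}
\declaretheorem[sibling=theorem,style=remark]{remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Last}{\ensuremath{\mathsf{Last\mbox{-}Estimator}}}
\newcommand{\thr}{\mathsf{thr}}
\newcommand{\Live}{\mathsf{Live}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}

\title{Estimating Substring Complexity in the Streaming Model}
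\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to estimate the number of distinct pieces of a text of length $n$
that arrives one symbol at a time, when the pieces overlap and are too long to
store. We introduce delimited items as a common model for three problems:
estimating the compressibility of a text, counting its distinct substrings, and
counting the distinct subtrees of a streamed tree. For the first, the standard
measure is the substring complexity $\delta=\max_k d_k/k$, where $d_k$ is the
number of distinct substrings of length $k$.

Our main contribution is a sampling algorithm, $\Last$, that counts delimited
items without computing a hash value for each of them. It joins the
remove-then-resample rule of Meel, Vinodchandran and Chakraborty to streaming
pattern matching. As a result, $\delta$ can be approximated within $1\pm\eps$ in
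one pass with $O(\eps^{-3}\log^3 n)$ words. The best previous one-pass
algorithm, due to Becker et al.\ (DCC 2024), uses $\widetilde O(\sqrt n)$ words.
We also obtain one-pass, polylogarithmic-space approximation schemes for $d_k$
at any given length $k$, for the total number of distinct substrings, and for
the number of distinct subtrees of a tree of any depth.

We then ask whether the size of the LZ77 parse can be estimated equally well. In
one pass it cannot: a $(1\pm\frac1{40})$-approximation needs $\Omega(\sqrt n)$
bits. With $O(\eps^{-1}\log^2n)$ passes, our sampler gives a
$(1\pm\eps)$-approximation in polylogarithmic space.
\end{abstract}

\section{Introduction}\label{sec:intro}

Counting distinct elements in a stream is well understood when each element
arrives in one piece. In a text, the natural elements are substrings. Many of
them are in progress at the same moment, and the beginning of a long substring
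has left memory by the time its end arrives.

Throughout, the input is a text $T=T[1]\cdots T[n]$ over an alphabet of size
$n^{O(1)}$, read from left to right with no random access. An
\emph{$\eps$-approximation} of $Y$ is a value that lies in
$[(1-\eps)Y,(1+\eps)Y]$ with high probability, meaning probability $1-O(n^{-c})$
for any constant $c$ fixed in advance. We begin with three problems in which the
difficulty above arises.

\subsection*{Compressibility Estimation}

\begin{definition}
Let $d_k$ be the number of distinct length-$k$ substrings of $T$. The
\emph{substring complexity} of $T$ is $\delta=\max_{k\ge1}d_k/k$.

The \emph{LZ77 parse} cuts $T$ into phrases from left to right. The phrase at
position $i$ is the longest prefix of $T[i..n]$ that has an occurrence starting
before $i$, or the symbol $T[i]$ if that symbol has not appeared before. We write
$z$ for the number of phrases. The problem is to approximate $\delta$ or $z$.
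\end{definition}

\subsubsection*{Motivation}
Substring complexity originates in work of Raskhodnikova, Ron, Rubinfeld and
Smith~\cite{RRRS13} and has become a reference measure for repetitive
data~\cite{CEKNP21,KNP23}. It satisfies $\delta\le z=O(\delta\log n)$. It also
determines the size of the smallest grammar and of the run-length
Burrows--Wheeler transform up to polylogarithmic factors~\cite{KNP23,KK20}. An
estimate of $\delta$ thus predicts how well a data set will compress before any
compressor is run.

Becker, Canton, Cenzato, Kim, Kodric and Prezza~\cite{BCCKKP24} showed that
polylogarithmic space suffices to approximate $\delta$ given random access to
$T$. On a stream, their algorithm needs $\widetilde O(\sqrt n)$ words. To our
knowledge, it has remained open whether this exponential gap is inherent.

\subsection*{Counting Distinct Substrings}

\begin{definition}
Given $k$ and a stream $T$, the \emph{$k$-mer counting problem} is to approximate
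$d_k$. The \emph{substring counting problem} is to approximate
$D=\sum_{k=1}^n d_k$.
\end{definition}

\subsubsection*{Motivation}
Distinct $k$-mers are counted routinely in genomics~\cite{MH14}, and under the
name of shingles they underlie measures of document resemblance~\cite{Broder97}.
The usual method passes a rolling hash of each window to a distinct-elements
sketch, and so it stores the last $k$ symbols. This cost is intrinsic to the
method, because two consecutive Karp--Rabin values and the entering symbol reveal
the symbol that left the window.

\subsection*{Counting Distinct Subtrees}

\begin{definition}
An ordered labeled tree is given as its well-formed sequence of $n$ opening and
closing tags. Each node, together with all its descendants, forms a subtree. The
\emph{subtree counting problem} is to approximate the number of distinct such
subtrees.
\end{definition}

\subsubsection*{Motivation}
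This is the number of nodes in the minimal DAG of the tree, a standard compressed
form of XML documents~\cite{BGK03}. Hashing every subtree requires a stack with
one entry per open tag, and that stack can have linear size.

\subsection{Our Results}

We first state one theorem in a model that covers all three problems, and then
derive the bounds for each. Space is measured in words of $\Theta(\log n)$ bits.
All space and time bounds are worst-case.

\subsection*{Delimited Items as a Unifying Model}

\begin{definition}\label{def:delim}
A \emph{delimiter} is a deterministic procedure that reads a string from left to
right, with $O(1)$ words and $O(1)$ time per symbol. After any symbol it may halt
and either accept or reject. It is not told where in $T$ it starts.

Imagine starting a copy at every position of $T$. If the copy started at $i$
accepts after reading $T[e]$, the string $T[i..e]$ is an \emph{item}. Let $\cI$
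be the set of distinct items and let $d=|\cI|$. The \emph{overlap} $w$ is the
maximum, over $t$, of the number of copies that have started but not halted once
$T[t]$ has been read.
\end{definition}

\begin{problem}\label{prob:items}
Given a delimiter and one pass over $T$, estimate $d$. More generally, produce a
sample of $\cI$ from which sums over $\cI$ can be estimated.
\end{problem}

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For every delimiter and every $\eta\in(0,1]$, the one-pass algorithm $\Last$ uses
$O(\eta^{-2}\log^2n)$ words and $O(\eta^{-2}\log^2n)$ time per symbol. It returns
an integer $\lambda$ and a set $\cX\subseteq\cI$ of $O(\eta^{-2}\log n)$ items,
each given by the endpoints of its last occurrence. For every function
$f:\cI\to[0,1]$ that does not depend on the algorithm's coins, with high
probability
\[
\Bigl|\,2^{\lambda}\sum_{X\in\cX}f(X)-\sum_{X\in\cI}f(X)\Bigr|\le\eta\,(d+w).
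\]
In particular, $2^\lambda|\cX|$ is within $\eta(d+w)$ of $d$.
\end{restatable}

\subsection*{Compressibility Estimation}
For substrings of length $k$ the overlap is less than $k$. An additive error of
$\eta k$ in $d_k$ is harmless when the target is $\delta$, and we obtain our main
application.

\begin{restatable}{corollary}{deltacor}\label{cor:delta}
There is a one-pass algorithm that computes an $\eps$-approximation of $\delta$
with $O(\eps^{-3}\log^3n)$ words and $O(\eps^{-3}\log^3n)$ time per symbol.
\end{restatable}

\begin{remark}
Corollary~\ref{cor:delta} lowers the one-pass space of~\cite{BCCKKP24} from
$\widetilde O(\sqrt n)$ to polylogarithmic, so random access is not needed. Their
algorithm keeps two advantages: it spends less time per symbol, and its sketches
can be merged.
\end{remark}

The corollary determines $z$ within a factor $O(\log n)$ in one pass. For an
approximation scheme, the number of passes matters.

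\begin{restatable}{theorem}{lzthm}\label{thm:lz}
\leavevmode
\begin{enumerate}
\item[(a)] Every one-pass algorithm that estimates $z$ within $1\pm\frac1{40}$
with probability at least $2/3$, on texts over an alphabet of size $O(n)$, uses
$\Omega(\sqrt n)$ bits.
\item[(b)] An $\eps$-approximation of $z$ can be computed in
$O(\eps^{-1}\log^2n)$ passes with $O(\eps^{-3}\log^7n)$ words and
$n\cdot\mathrm{poly}(\eps^{-1}\log n)$ total time.
\end{enumerate}
\end{restatable}

\subsection*{Counting Distinct Substrings}
The overlap term is not harmless when $d_k$ is much smaller than $k$. The shape
of the sequence $d_1,d_2,\dots$ nevertheless lets us remove it for every text.

\begin{restatable}{corollary}{subcor}\label{cor:sub}
For any given $k$, an $\eps$-approximation of $d_k$ can be computed in one pass
with $O(\eps^{-2}\log^3n)$ words. An $\eps$-approximation of $D$ can be computed
in one pass with $O(\eps^{-3}\log^3n)$ words. The same bounds hold for the time
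per symbol.
\end{restatable}

\subsection*{Counting Distinct Subtrees}
Here the overlap never exceeds the answer, so the depth of the tree plays no role.

\begin{restatable}{corollary}{treecor}\label{cor:tree}
An $\eps$-approximation of the number of distinct subtrees can be computed in one
pass with $O(\eps^{-2}\log^2n)$ words and $O(\eps^{-2}\log^2n)$ time per symbol.
\end{restatable}

\subsection{Techniques}

Our starting point is the estimator of Meel, Vinodchandran and
Chakraborty~\cite{MVC21} for the size of a union of sets. When a set arrives,
their algorithm deletes the stored samples that the set contains, and then
samples the set afresh. An element's presence in the sample therefore depends
only on its last appearance. The sampling rate is halved whenever the sample
becomes too large.

What matters for us is that this rule never needs a name or a hash value for an
element that is not sampled. It only needs to notice when a \emph{stored} element
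appears again. For substrings the two tasks are very different. Hashing all
windows of length $k$ forces us to remember a whole window. Noticing the next
occurrence of one substring is pattern matching, which takes $O(\log n)$ words on
a stream~\cite{PP09,BG14}. So we sample starting positions, treat the item at
each sampled position as a pattern, and delete the sample when its pattern
recurs.

Two points need care. First, an item can recur at a position that lies inside the
item itself, so the search has to begin before the pattern is fully known. The
matcher only consults prefixes that have already been read, which makes this
possible. Second, a sample occupies memory while its item is unfinished, even if
it will later be deleted. This is the source of the overlap term, and each
application disposes of it in its own way.

The LZ77 parse depends on \emph{first} occurrences, and on how neighboring first
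occurrences interact. That interaction encodes Boolean Hidden Matching and gives
the lower bound. With more passes, we locate the first occurrence of each sampled
substring and run the parse locally from there. Averaging these local costs over
shifted partitions of the text recovers $z$.

\paragraph{Organization.}
Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:prelim}
collects the tools. Section~\ref{sec:main} proves Theorem~\ref{thm:main}.
Sections~\ref{sec:comp}, \ref{sec:sub} and~\ref{sec:tree} treat compressibility,
substrings and subtrees. Section~\ref{sec:conc} lists open questions. The
appendix proves two known lemmas in the form we use.

\section{Related Work}\label{sec:related}

For streams of atomic elements, Kane, Nelson and Woodruff~\cite{KNW10} gave a
space-optimal hashing algorithm for distinct elements. The remove-then-resample
rule was introduced in~\cite{MVC21} for unions of implicitly given sets, and was
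specialized to single elements in~\cite{CVM22}. Recent work on such set streams
addresses deletions~\cite{BBCW26} and fractional moments~\cite{BCGK26}. In all of
these papers, a stream update can be tested against a stored sample at the moment
it arrives. The idea of sampling a position and watching for later copies goes
back to Alon, Matias and Szegedy~\cite{AMS99}. Our analysis of the adaptive rate
follows~\cite{MVC21}.

Substring complexity can be computed exactly in linear time and
space~\cite{CEKNP21}. Bernardini, Fici, Gawrychowski and Pissis~\cite{BFGP23}
give time--space trade-offs with read-only access to the text. Raskhodnikova et
al.~\cite{RRRS13} estimate compressibility from few queries to the text. The work
closest to ours is that of Becker et al.~\cite{BCCKKP24}, who combine rolling
hashes with distinct-elements sketches. We borrow their restriction of $k$ to a
geometric grid, and replace the estimator used at each grid point. Locally
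consistent parsing can also be run on a stream~\cite{CM07}. It offers a route to
coarse estimates of compressibility, but we know of no way to reach accuracy
$1\pm\eps$ with it.

Streaming pattern matching in $O(\log n)$ words is due to Porat and
Porat~\cite{PP09}, with a simpler algorithm by Breslauer and Galil~\cite{BG14}.
Erg\"un, Jowhari and Sa\u{g}lam~\cite{EJS10} match a stream against its own
prefix. Our matcher is a variant of these algorithms, and we claim no novelty for
it.

Fischer, Gagie, Gawrychowski and Kociumaka~\cite{FGGK15} construct a parse with
at most $(1+\eps)z$ phrases using $O(z)$ words. Theorem~\ref{thm:lz}(b) returns
only the number of phrases, but its space does not depend on $z$. Its proof uses
windows similar to the marked blocks of block trees~\cite{Block21}, and the
shifting technique of Hochbaum and Maass~\cite{HM85}.

\section{Notations and Preliminaries}\label{sec:prelim}

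We write $[n]=\{1,\dots,n\}$, and $\log$ is to base two. Intervals are sets of
integers. We set $d_k=0$ for $k>n$. Arithmetic on words takes unit time, and
accuracy parameters are at least $n^{-O(1)}$. We assume that $n$ is known. The
one-pass algorithms need it in advance only to set parameters, for which a
polynomial upper bound is enough.

We use the Chernoff bound in the following form. If $Y$ is a sum of independent
$[0,1]$-valued variables, $\mathbb E Y\le\mu$ and $0<\eta\le1$, then
\begin{equation}\label{eq:chernoff}
\Pr\bigl[\,|Y-\mathbb EY|\ge\eta\mu\,\bigr]\le2\exp(-\eta^2\mu/3).
\end{equation}

The first lemma describes the sequence $(d_k)$. It is known from combinatorics on
words~\cite{deLuca99}, and the appendix contains a proof.

\begin{restatable}{lemma}{profilelem}\label{lem:profile}
For all $k\ge1$ we have $d_{k+1}\ge d_k-1$. Let $m$ be the least $k\ge1$ with
$d_{k+1}\le d_k$. Then $d_k\ge k$ for $k\le m$, and $d_k=\min(d_m,n-k+1)$ for
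$m\le k\le n$.
\end{restatable}

With $M_k=\max_{j\le k}d_j$, it follows that for $k\in[n]$
\begin{equation}\label{eq:envelope}
M_k=d_{\min(k,m)}\qquad\text{and}\qquad d_k=\min(M_k,\,n-k+1).
\end{equation}

For the lower bound we need the Boolean Hidden Matching problem.

\begin{theorem}[\cite{GKKRW08,VY11}]\label{thm:bhm}
Let $N$ be even. Alice holds $x\in\{0,1\}^{2N}$. Bob holds a perfect matching on
$[2N]$ and a bit $y_e$ for each of its edges. They are promised that either
$x_u\oplus x_v=y_e$ for every edge $e=\{u,v\}$, or $x_u\oplus x_v\ne y_e$ for
every edge. Every randomized one-way protocol from Alice to Bob that decides the
case with probability at least $2/3$ sends $\Omega(\sqrt N)$ bits.
\end{theorem}

\subsection*{Fingerprints and Matchers}

We use Karp--Rabin fingerprints~\cite{KR87}. Fix a prime $P=n^{O(1)}$ larger than
$n^{c+5}$ and than every symbol. Choose $r\in\mathbb F_P\setminus\{0\}$ uniformly
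and put
\[
\varphi(S)=\Bigl(\textstyle\sum_jS[j]\,r^j,\ r^{|S|},\ r^{-|S|}\Bigr).
\]
Any two of $\varphi(U)$, $\varphi(V)$, $\varphi(UV)$ determine the third in
constant time. Every algorithm below maintains $\varphi(T[1..t])$ as it reads.

Call $\varphi$ \emph{sound} if it separates every two distinct substrings of $T$
of equal length. There are at most $n^3$ such pairs, and each collides for at most
$n$ values of $r$. Hence $\varphi$ is sound with high probability. We assume
soundness in all correctness proofs. The resource bounds do not depend on it.

The \emph{checkpoints} of a nonempty string $X$ are the lengths
$1=\ell_0<\dots<\ell_J=|X|$ consisting of the powers of two below $|X|$ and of
$|X|$ itself.

\begin{restatable}{lemma}{matchlem}\label{lem:match}
Let $X$ be a substring of $T$ and let $s_0\ge1$. There is a \emph{matcher} that
reads $T$ from position $s_0$, with $O(\log n)$ words and $O(\log n)$ time per
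symbol. It reports every occurrence of $X$ that starts at or after $s_0$, on
reading the last symbol of that occurrence, and it reports nothing else. It does
not need $\ell_j$, $\varphi(X[1..\ell_j])$, or whether $j=J$, until it reads
position $s_0+\ell_j-1$.
\end{restatable}

\section{The Algorithms}\label{sec:algos}

\subsection{Sampling Delimited Items}\label{sec:main}

This section proves the main theorem, which we recall.

\mainthm*

\begin{algorithm}[ht]
\caption{$\Last$}\label{alg:last}
\begin{algorithmic}[1]
\State $\thr\gets\lceil12(c+3)\eta^{-2}\ln n\rceil$;\quad
       $H\gets\lceil\log n\rceil+1$;\quad $\lambda\gets0$;\quad $\cB\gets\emptyset$
\For{$t=1$ to $n$}
  \State read $T[t]$
  \For{all $i\in\cB$}
    \State pass $T[t]$ to the matcher of $i$, and to its delimiter if that has not halted
    \If{the delimiter rejects or the matcher reports an occurrence}
      \State remove $i$ from $\cB$\label{line:remove}
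    \EndIf
  \EndFor
  \State draw $h(t)\in\{0,\dots,H\}$ with $\Pr[h(t)\ge j]=2^{-j}$ for $0\le j\le H$
  \If{$h(t)\ge\lambda$ and a new copy of the delimiter does not reject on $T[t]$}
    \State add $t$ to $\cB$, with this copy and a matcher that starts at $t+1$\label{line:add}
  \EndIf
  \While{$|\cB|\ge\thr$}\label{line:while}
    \State $\lambda\gets\lambda+1$;\quad remove from $\cB$ every $i$ with $h(i)<\lambda$
  \EndWhile
\EndFor
\State Output $\lambda$ and the items of those $i\in\cB$ whose delimiter has accepted
\end{algorithmic}
\end{algorithm}

\begin{proof}
The algorithm appears as Algorithm~\ref{alg:last}. A position $i$ in the bucket
$\cB$ carries its level $h(i)$, the fingerprint of $T[1..i-1]$, a copy of the
delimiter, and a matcher with $s_0=i+1$. The matcher's pattern is the string that
the delimiter reads from $i$ until it halts or the text ends.

This pattern is not known in advance, but it is revealed early enough. A
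checkpoint $\ell_j$ is recognized at time $i+\ell_j-1$, because either a power of
two has been reached or the delimiter halts. At that time the fingerprint of
$T[i..i+\ell_j-1]$ is available. By Lemma~\ref{lem:match}, the matcher needs it
only at time $i+\ell_j$.

Call a position $i\le t$ \emph{live at time $t$} if one of the following holds:
\begin{itemize}
\item the delimiter started at $i$ has not halted after reading $T[t]$; or
\item it has accepted an item that has no occurrence in $T[i+1..t]$.
\end{itemize}
The set $\Live_t$ of live positions depends only on $T$. A position that ceases to
be live never becomes live again.

\begin{claim}\label{cl:live}
For every $t$ we have $|\Live_t|\le d+w$. The accepted positions in $\Live_n$ are
exactly the starting positions of the last occurrences of the $d$ items.
\end{claim}

Indeed, at most $w$ live positions have a delimiter that has not halted. Two
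accepted live positions cannot carry the same item, since the earlier one would
not be live. This gives the bound. The delimiter is deterministic and sees only
symbols, so it accepts an item $X$ from every position at which $X$ occurs. Of
these positions, only the last is live at time $n$. This proves the claim.

Line~\ref{line:remove} deletes a stored position exactly when it ceases to be
live, and $\lambda$ never decreases. By induction, whenever the test in
line~\ref{line:while} is made during step $t$,
\begin{equation}\label{eq:inv}
\cB=\{\,i\in\Live_t:\ h(i)\ge\lambda\,\}.
\end{equation}
Let $V=d+w\le2n$, and let $j^*$ be the least $j\ge0$ with $V2^{-j}\le\thr/2$.
Note that $j^*\le H$.

\subsubsection*{Bounding the final level}
By~\eqref{eq:inv}, $\lambda$ can exceed $j^*$ only if, for some $t$, at least
$\thr$ positions of $\Live_t$ have level at least $j^*$. For fixed $t$, this count
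is a sum of independent indicators. Its mean is at most $\thr/2$ by
Claim~\ref{cl:live}. By~\eqref{eq:chernoff} and a union bound over $t$,
\[
\Pr[\lambda>j^*]\le2n\exp(-\thr/6)=O(n^{-c}).
\]

\subsubsection*{Bounding the error at each level}
For $X\in\cI$, let $i_X$ be the start of its last occurrence. Define
\[
F=\sum_{X\in\cI}f(X),\qquad Y_j=\sum_{X\in\cI}f(X)\cdot\mathbf 1[h(i_X)\ge j].
\]
Then $Y_0=F$. For $1\le j\le j^*$, the terms of $Y_j$ are independent and
$\mathbb EY_j=F2^{-j}\le V2^{-j}$. The minimality of $j^*$ gives
$V2^{-j}>\thr/4$. Applying~\eqref{eq:chernoff} with $\mu=V2^{-j}$ yields
\[
\Pr\bigl[\,|2^jY_j-F|>\eta V\,\bigr]\le2\exp(-\eta^2\thr/12)\le2n^{-(c+3)}.
\]

\paragraph{Correctness of $\Last$.}
By a union bound, with high probability $\lambda\le j^*$ and
$|2^jY_j-F|\le\eta V$ for all $j\le j^*$ simultaneously. By~\eqref{eq:inv} and
Claim~\ref{cl:live}, the output satisfies $\sum_{X\in\cX}f(X)=Y_\lambda$. The
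stated error bound follows.

\paragraph{Space and Update Time Complexity.}
The bucket never holds more than $\thr$ positions. Each costs $O(\log n)$ words
and $O(\log n)$ time per symbol. The loop in line~\ref{line:while} runs at most
$H+1$ times in total, because the bucket is empty once $\lambda>H$. Both bounds
are therefore $O(\thr\cdot\log n)=O(\eta^{-2}\log^2n)$.
\end{proof}

\subsection{Compressibility Estimation}\label{sec:comp}

Consider the delimiter that accepts after exactly $k$ symbols. It has $d=d_k$ and
$w<k$, so Theorem~\ref{thm:main} gives the following.

\begin{lemma}\label{lem:additive}
For each $k$, one pass with $O(\eta^{-2}\log^2n)$ words and time per symbol yields
a value $\tilde d_k$ such that $|\tilde d_k-d_k|\le\eta(d_k+k)$ with high
probability.
\end{lemma}

Define a grid by $g_1=1$ and $g_{s+1}=\lfloor(1+\eta)g_s\rfloor+1$, stopping at
the first value that is at least $n$. It has $O(\eta^{-1}\log n)$ points. For
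$k\in[n]$, let $k^+$ be the least grid point that is at least $k$, and let $k^-$
be the greatest that is at most $k$. Then $k^+\le(1+\eta)k$ and
$k-k^-\le\eta k^-$. Lemma~\ref{lem:profile} gives
\begin{equation}\label{eq:grid}
d_{k^+}\ge d_k-\eta k .
\end{equation}
Whenever we run several instances of Lemma~\ref{lem:additive}, there are at most
$n+1$ of them. After increasing $c$, all are accurate with high probability, and
we assume this below.

\deltacor*

\begin{proof}
Take $\eta=\eps/4$, compute $\tilde d_g$ for every grid point $g$, and output
$\max_g\tilde d_g/g$. Since $\delta\ge d_1\ge1$, every $g$ satisfies
\[
\tilde d_g/g\le(1+\eta)\delta+\eta\le(1+2\eta)\delta .
\]
Now let $k$ attain $d_k=\delta k$, and put $g=k^+$. By~\eqref{eq:grid},
$d_g\ge(1-\eta)\delta k$. Hence
\[
\frac{\tilde d_g}{g}\ge\frac{(1-\eta)^2}{1+\eta}\,\delta-\eta\ge(1-4\eta)\delta .
\]
The $O(\eta^{-1}\log n)$ instances together meet the stated bounds.
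\end{proof}

We turn to the LZ77 parse.

\lzthm*

\begin{proof}[Proof of part (a)]
We reduce from Theorem~\ref{thm:bhm}. The text consists of blocks over the
symbols $\mathtt b$, $\mathtt a_u^s$ and $\mathtt c_u^s$, where $u\in[2N]$ and
$s\in\{0,1\}$. Each block is followed by a separator that is used nowhere else.
Every separator is thus a phrase of its own.

For each $u$, Alice writes the blocks $\mathtt a_u^{x_u}\mathtt b$ and
$\mathtt b\,\mathtt c_u^{x_u}$. Neither pair has occurred before, so each block
costs two phrases. With separators, her part has $12N$ symbols and $12N$ phrases.

For each edge $e=\{u,v\}$ with $u<v$, and each $s\in\{0,1\}$, Bob writes the block
$\mathtt a_u^s\,\mathtt b\,\mathtt c_v^{s\oplus y_e}$. No symbol other than
$\mathtt b$ appears in two of his blocks, so the whole block has not occurred
before. Its first pair has occurred exactly when $s=x_u$. Its second pair has
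occurred exactly when $s\oplus y_e=x_v$. The block costs two phrases if at least
one of these conditions holds, and three otherwise.

If $x_u\oplus x_v=y_e$, both conditions hold for one value of $s$ and both fail
for the other, so the edge costs five phrases. Otherwise exactly one condition
holds for each $s$, and the edge costs four. Counting Bob's $2N$ separators, the
text has length $n=20N$, and $z=19N$ in the first case and $z=18N$ in the second.

Since $18\cdot\frac{41}{40}<19\cdot\frac{39}{40}$, the estimate separates the two
cases. Alice runs the algorithm on her part and sends its memory to Bob, so the
memory has $\Omega(\sqrt n)$ bits.
\end{proof}

The rest of this section proves part (b).

\paragraph{Walks.}
An interval $[a,b]\subseteq[n]$ is \emph{old} if $T[a..b]$ has an occurrence
starting before $a$, and \emph{new} otherwise. Subintervals of old intervals are
old, so intervals that contain a new interval are new.

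Every new interval contains the first position of some LZ77 phrase. Otherwise it
would lie inside a phrase of length at least two, and such a phrase is old. The
new intervals of length $k$ are the first occurrences of the $d_k$ distinct
substrings, and each position lies in at most $k$ of them. Therefore
\begin{equation}\label{eq:dkz}
d_k\le kz .
\end{equation}

Call an interval \emph{admissible} if it is old or has length one. The \emph{walk}
from $a$ is the sequence $a=p_0<p_1<\cdots$ in which $[p_s,p_{s+1})$ is the
longest admissible interval starting at $p_s$. It stops at $n+1$.

For $a\le b$, let $\cost(a,b)$ be the least number of admissible intervals that
partition $[a,b)$. Admissibility passes to subintervals, so the greedy choice is
optimal. Thus $\cost(a,b)$ is the number of steps that the walk from $a$ takes to
reach or pass $b$. In particular $z=\cost(1,n+1)$. If the text is cut at $q$
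positions, the costs of the pieces add up to at least $z$ and at most $z+q$.

We can test whether a given interval is new with two passes and $O(\log n)$ words.
The first pass collects the fingerprints at its checkpoints, and the second runs
a matcher from position $1$. By binary search, one step of a walk takes
$O(\log n)$ passes. Several tests or walks can share the same passes.

\paragraph{Anchors.}
The \emph{rank} of $j\in[n]$ is the largest $v$ such that $2^v$ divides $j$. There
are $L=\lfloor\log n\rfloor+1$ ranks. The \emph{window} of a position $j$ of rank
$v$ is $(j-2^v,\,j+2^v]\cap[n]$. Windows of equal rank are disjoint. We call $j$
an \emph{anchor} if its window is new.

Let $a_1<\dots<a_A$ be the anchors. Put $a_s=1$ for $s\le0$ and $a_s=n+1$ for
$s>A$.

\begin{claim}\label{cl:anchor}
We have $A\le Lz$. Moreover, every step $[p_s,p_{s+1})$ of any walk with
$p_{s+1}\le n$ contains an anchor.
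\end{claim}

\begin{proof}
The new windows of one rank are disjoint, and each contains the first position of
a phrase. This gives $A\le Lz$.

For the second statement, the closed interval $[p_s,p_{s+1}]$ is new, by the
maximality of the step. Let $j\in[p_s,p_{s+1})$ have the largest rank, say $v$.
Both $j-2^v$ and $j+2^v$ are multiples of $2^{v+1}$, so neither lies in
$[p_s,p_{s+1})$. The window of $j$ therefore contains $[p_s,p_{s+1}]$, and it is
new.
\end{proof}

Let $W=\lceil2L/\eps\rceil$, and define
\[
\gamma_s=\frac{\cost(a_s,a_{s+W})}{W},\qquad Z=\sum_{s=1-W}^{A}\gamma_s .
\]

\begin{claim}\label{cl:shift}
We have $z\le Z\le(1+\eps/2)z$, and $0\le\gamma_s\le2$ for $s\in[A]$.
\end{claim}

\begin{proof}
Fix a residue modulo $W$. As $s$ runs over the indices in $[1-W,A]$ with that
residue, the intervals $[a_s,a_{s+W})$ partition $[n]$. The cuts are the anchors
whose indices have that residue. Summing over the $W$ residues gives
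$Wz\le WZ\le Wz+A$. By Claim~\ref{cl:anchor}, $A/W\le\eps z/2$.

Now follow the walk from $a_s$ until it reaches or passes $a_{s+W}$. By
Claim~\ref{cl:anchor}, every step but the last contains one of
$a_s,\dots,a_{s+W-1}$. Hence the cost is at most $W+1$.
\end{proof}

\begin{claim}\label{cl:local}
Given a position $j$, we can decide whether it is an anchor and, if $j=a_s$ with
$s\in[A]$, compute $\gamma_s$. This takes $O(W\log n)$ passes and $O(WL\log n)$
words. The same resources suffice to compute $\sum_{s=1-W}^0\gamma_s$.
\end{claim}

\begin{proof}
Follow the walk from $j$ for $W+1$ steps, or until it stops, and let $p$ be the
last point reached. Consider an anchor in $[j,p)$. Its window contains a point of
the walk, since otherwise the window would lie inside an old step. Each point of
the walk lies in at most one window of each rank. This leaves at most $(W+2)L$
candidates, and testing them lists all anchors in $[j,p)$.

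By Claim~\ref{cl:anchor}, either the list has at least $W+1$ entries or $p=n+1$.
In both cases we learn $a_{s+W}$, and the stored walk gives $\cost(a_s,a_{s+W})$.
Starting from $j=1$, the same procedure gives $\cost(1,a_1),\dots,\cost(1,a_W)$,
and these determine the terms with $s\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lz}(b)]
By Claim~\ref{cl:shift}, it suffices to estimate $Z$ within $\eps z/2$.

Call a position $j$ of rank $v$ \emph{inner} if
$3\cdot2^v\le j\le n-3\cdot2^v+1$. At most three positions of each rank are not
inner. Using Claim~\ref{cl:local}, we compute exactly the terms of $Z$ that belong
to these positions, and the terms with $s\le0$. It remains to estimate, for each
$v$, the sum $Z_v$ of $\gamma_s$ over the inner anchors $a_s$ of rank $v$.

Fix $v$ and let $k=2^{v+2}$. For an inner position $j$ of rank $v$, put
$S(j)=(j-3\cdot2^v,\,j-2^v]$. These sets are disjoint, and each has $2^{v+1}$
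elements. For $i\in S(j)$, the interval $[i,i+k-1]$ lies in $[n]$ and contains the
window of $j$. So if $j$ is an anchor, all these intervals are new. They are then
the first occurrences of $2^{v+1}$ distinct substrings of length $k$.

Define $f$ on the distinct substrings of length $k$ as follows. If the first
occurrence of $X$ starts in $S(a_s)$ for an inner anchor $a_s$ of rank $v$, let
$f(X)=\gamma_s/2$. Otherwise let $f(X)=0$. Then $f$ takes values in $[0,1]$,
depends only on $T$, and satisfies $\sum_Xf(X)=2^vZ_v$.

In the first pass, run $\Last$ for length $k$ with $\eta=\eps/(16L)$. In the
second pass, find the first occurrence of every sampled substring, using its
stored checkpoint fingerprints. Then evaluate $f$ on the sample by
Claim~\ref{cl:local}. By Theorem~\ref{thm:main} and~\eqref{eq:dkz}, with high
probability
\[
\Bigl|\,2^{\lambda-v}\sum_{X\in\cX}f(X)-Z_v\Bigr|
\le2^{-v}\eta\,(d_k+k)\le8\eta z .
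\]
Summed over the $L$ ranks, the error is at most $\eps z/2$.

All ranks and all samples are handled in parallel, so there are
$O(W\log n)=O(\eps^{-1}\log^2n)$ passes. There are
$O(L\eta^{-2}\log n)=O(\eps^{-2}\log^4n)$ evaluations, and each uses
$O(\eps^{-1}\log^3n)$ words. Every pass takes $\mathrm{poly}(\eps^{-1}\log n)$
time per symbol.
\end{proof}

\subsection{Counting Distinct Substrings}\label{sec:sub}

We now remove the additive term from Lemma~\ref{lem:additive}. Put
$b_j=\tilde d_j-\eta j$, so that
\begin{equation}\label{eq:b}
(1-\eta)d_j-2\eta j\ \le\ b_j\ \le\ (1+\eta)d_j .
\end{equation}
The value $b_j$ is never much too large, and it is accurate when $j=O(d_j)$. The
next lemma supplies such a length $j$.

\begin{lemma}\label{lem:witness}
Let $k\in[n]$, and let $G_k$ consist of $k$ and the powers of two below $k$. Some
$j\in G_k$ satisfies $d_j\ge d_k$ and $d_j\ge j/2$.
\end{lemma}

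\begin{proof}
Let $m$ be as in Lemma~\ref{lem:profile}. If $k\le m$, take $j=k$. Otherwise let
$j'$ be the least element of $G_k$ that is at least $m$. Then $d_{j'}\ge d_k$, and
we are done if $d_{j'}\ge j'/2$. If not, then $j'>1$, and its predecessor $j$ in
$G_k$ satisfies $j'/2\le j<m$. Hence $d_j\ge j\ge j'/2>d_{j'}\ge d_k$.
\end{proof}

\subcor*

\begin{proof}
Let $\eta=\eps/10$.

\emph{One length.} If $k>n$, the answer is zero. Otherwise output
$\min(n-k+1,\ \max_{j\in G_k}b_j)$. By~\eqref{eq:b} and~\eqref{eq:envelope}, this
is at most $(1+\eta)d_k$. For the length $j$ from Lemma~\ref{lem:witness},
\[
b_j\ge(1-5\eta)d_j\ge(1-5\eta)d_k .
\]
Since also $n-k+1\ge d_k$, the output is at least $(1-5\eta)d_k$. We use
$O(\log n)$ instances of Lemma~\ref{lem:additive}.

\emph{All lengths together.} Use the grid of Section~\ref{sec:comp}. For a grid
point $g\le n$, let $\widetilde M_g$ be the maximum of $b_{g'}$ over the grid
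points $g'\le g$. By~\eqref{eq:b}, $\widetilde M_g\le(1+\eta)M_g$.

For a lower bound, let $j=\min(g,m)$. Then $d_j=M_g\ge j$ and $j^+\le g$.
By~\eqref{eq:grid} and~\eqref{eq:b},
\[
\widetilde M_g\ge b_{j^+}\ge(1-\eta)^2M_g-2\eta(1+\eta)M_g\ge(1-5\eta)M_g .
\]
We output
\[
\widetilde D=\sum_{k=1}^n\min\bigl(\widetilde M_{k^-},\,n-k+1\bigr),
\]
which can be summed in closed form between consecutive grid points.
By~\eqref{eq:envelope},
\[
(1-5\eta)\Bigl(D-\sum_{k=1}^n(M_k-M_{k^-})\Bigr)\le\widetilde D\le(1+\eta)D .
\]
For each grid point $g$, at most $\eta n$ integers $k\ne g$ have $k^-=g$. As $M_k$
is nondecreasing with maximum $d_m$, the sum in parentheses is at most
$\eta n\,d_m$ by telescoping.

Finally, $m\le d_m\le n-m+1$ implies $n-m+1\ge n/2$, and so
\[
D\ge\sum_{k=m}^n\min(d_m,n-k+1)=(n-m+1)d_m-\binom{d_m}{2}
\ge\frac{(n-m+1)d_m}{2}\ge\frac{n\,d_m}{4}.
\]
Therefore $\widetilde D\ge(1-5\eta)(1-4\eta)D\ge(1-\eps)D$. We use
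$O(\eta^{-1}\log n)$ instances of Lemma~\ref{lem:additive}.
\end{proof}

\subsection{Counting Distinct Subtrees}\label{sec:tree}

\begin{lemma}\label{lem:tree}
There is a delimiter whose items on a well-formed tag sequence are exactly the
encodings of the subtrees, and for which $w\le d$.
\end{lemma}

\begin{proof}
The delimiter rejects if its first symbol is a closing tag. Otherwise it counts
opening tags minus closing tags, and accepts when the count returns to zero.
Started at the opening tag of a node, it accepts the encoding of that node's
subtree. Two subtrees are equal exactly when their encodings are equal.

The copies that have not halted at a given time belong to the nodes that are
currently open. These nodes lie on one path from the root, so their subtrees have
different sizes and are distinct. Thus $w\le d$.
\end{proof}

Theorem~\ref{thm:main} with $\eta=\eps/2$ now gives the last of our results.

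\treecor*

\section{Conclusion and Future Outlook}\label{sec:conc}

Remove-then-resample asks only that stored elements be recognized when they
recur. For substrings, recognition is exponentially cheaper than hashing every
window. This yields one-pass, polylogarithmic-space approximation schemes for
substring complexity, distinct substrings and distinct subtrees. Three questions
remain.

\begin{description}
\item[LZ77 in One Pass] The best ratio for $z$ in one pass and polylogarithmic
space lies between a constant greater than one and $O(\log n)$. Is some constant
ratio achievable? Do constantly many passes allow an approximation scheme?

\item[Accuracy and Update Time] Our bound for $\delta$ is cubic in $1/\eps$,
because each grid point has its own sample. Is a quadratic bound possible? A
dictionary matcher shared by all samples might also reduce the time per symbol.

\item[Mergeable Summaries] Our samples rely on seeing the rest of the stream. Can
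two texts be summarized separately, each in one pass and polylogarithmic space,
so that the substring complexity of their concatenation can be approximated from
the two summaries?
\end{description}

\section*{Appendix}

We prove the two lemmas deferred from Section~\ref{sec:prelim}.

\profilelem*

\begin{proof}
An \emph{extension} of a substring $U$ is a symbol $a$ such that $Ua$ occurs in
$T$. Call $U$ \emph{branching} if it has at least two extensions. For $k\in[n]$,
let $\beta_k$ be the sum, over the branching substrings of length $k$, of the
number of extensions minus one. Let $e_k=1$ if the length-$k$ suffix of $T$ occurs
only once, and $e_k=0$ otherwise. Only such a suffix can lack an extension, so
\[
d_{k+1}-d_k=\beta_k-e_k\ge-1 .
\]
For $k>n$ the inequality $d_{k+1}\ge d_k-1$ is trivial. The sequence $(e_k)$ is
nondecreasing. A suffix of a branching string is branching, so once $\beta_k=0$ it
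remains zero.

The values $d_1<\dots<d_m$ are positive integers, which gives $d_k\ge k$ for
$k\le m$. We claim that for $m\le k\le n$ the differences $d_{k+1}-d_k$ form a
possibly empty run of zeros followed by a run of $-1$'s. Since $d_{n+1}=0$, the
claim implies the formula in the lemma.

We know that $\beta_m\le e_m$. If $\beta_m=0$, the differences are $-e_k$ and the
claim holds. Otherwise $\beta_m=e_m=1$. Then exactly one substring $U$ of length
$m$ is branching, and it has two extensions. Let $a$ be the symbol that follows
the last occurrence of $U$. Every later substring of length $m$, except the suffix
of $T$, has exactly one extension. If $Ua$ also occurred earlier, following these
forced extensions would lead to an earlier occurrence of that suffix. This
contradicts $e_m=1$, so $Ua$ occurs only once.

A branching substring of length $k\ge m$ ends in $U$ and has the same two
extensions. It is therefore followed by $a$ somewhere, and so it ends at the last
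occurrence of $U$. Hence it is unique, and $\beta_k\le1$. As $e_k=1$ for $k\ge m$,
the differences are zero until $\beta_k$ vanishes, and $-1$ from then on.
\end{proof}

\matchlem*

\begin{proof}
For $0\le j<J$ we keep a queue $Q_j$. After $T[t]$ has been read, it holds, in
increasing order, all $s\ge s_0$ such that $X[1..\ell_j]$ occurs at $s$ and
\[
s+\ell_j-1\le t<s+\ell_{j+1}-1 .
\]
Each $s$ is accompanied by $\varphi(T[1..s-1])$.

On reading $T[t]$, we examine the queues in decreasing order of $j$. If the first
element $s$ of $Q_j$ satisfies $s+\ell_{j+1}-1=t$, we remove it and compare
$\varphi(T[s..t])$ with $\varphi(X[1..\ell_{j+1}])$. If they agree, we append $s$
to $Q_{j+1}$, or report $s$ when $j+1=J$. Finally, if $T[t]=X[1]$, we append $t$
to $Q_0$, or report it when $J=0$. By soundness, this maintains the queues and
reports exactly the required occurrences. No candidate reaches checkpoint $\ell_j$
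before time $s_0+\ell_j-1$, so the data for that checkpoint are not needed
earlier.

It remains to store $Q_j$ in $O(1)$ words. Its elements differ by at most
$\ell_{j+1}-\ell_j\le\ell_j$. Let $s_1<s_2<s_3$ be consecutive elements, with gaps
$q_1$ and $q_2$. Both gaps are periods of $X[1..\ell_j]$, and
$q_1+q_2\le\ell_j$. The theorem of Fine and Wilf~\cite{FW65} states that a string
with periods $q_1,q_2$ and length at least $q_1+q_2$ also has period
$q=\gcd(q_1,q_2)$.

The occurrences at $s_1$ and $s_2$ overlap in at least $q$ symbols, so the text
they cover has period $q$. Hence $X[1..\ell_j]$ occurs at $s_1+q$, which forces
$q_1=q$. In the same way $q_2=q$. Thus $Q_j$ is an arithmetic progression, and the
text from one element up to the next is always $X[1..q]$.

We store the size of $Q_j$ and its first element, with that element's prefix
fingerprint. When there are at least two elements, we also store $q$ and
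$\varphi(X[1..q])$. These are computed from two prefix fingerprints when the
second element is appended. Removing the first element then takes one
concatenation of fingerprints, and further appends only change the size. Each of
the $O(\log n)$ queues therefore costs $O(1)$ words and $O(1)$ time per symbol.
\end{proof}

\end{document}
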